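# A short proof of Kulik's truncated local limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik's truncated local limit theorem for difference approximations of elliptic diffusions was proved with a purpose-built Malliavin calculus. We replace that calculus by a one-step energy inequality, which follows from the chain rule and the identity $E\|U\|^2=\|EU\|^2+E\|U-EU\|^2$ in a Sobolev space. The proof needs $\lfloor d/2\rfloor+3$ derivatives of the coefficients instead of $(d+2)^2$. We also show that one clause of the original statement is false for very short times when the noise has an infinite moment. We prove the original statement in every other case, and two corrected versions in that case.

## 1. Statement and background

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. centred random vectors in $\mathbb R^d$ with identity covariance. Consider the diffusion $dX=a(X)\,dt+b(X)\,dW$ and the scheme
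$$
X_n(\tfrac jn)=X_n(\tfrac{j-1}n)+\tfrac1n\,a\big(X_n(\tfrac{j-1}n)\big)+\tfrac1{\sqrt n}\,b\big(X_n(\tfrac{j-1}n)\big)\xi_j ,
$$
interpolated linearly between grid points. For $t\in(0,1]$, let $P_{x,t}$ and $P^n_{x,t}$ be the laws of $X(t)$ and $X_n(t)$ started at $x$. Put $s=\lfloor d/2\rfloor+2$. We assume throughout:

- **(H1)** $a\in C_b^{s+1}(\mathbb R^d,\mathbb R^d)$, $b\in C_b^{s+1}(\mathbb R^d,\mathbb R^{d\times d})$, and $bb^*\ge\beta I$ for some $\beta>0$.
- **(H2)** The law of $\xi$ dominates a positive multiple of Lebesgue measure on some ball.

Constants $c,C>0$ may change from line to line. They never depend on $n,t,x,y$, or on the truncation level $L$ introduced below.

A *decomposition* is a representation $P^n=Q^n+R^n$ by nonnegative kernels, with $Q^n_{x,t}(dy)=q^n_t(x,y)\,dy$. For $\kappa\ge4$, put $\epsilon(\kappa)=\frac{\kappa^2-3\kappa-2}{2\kappa+2}$. Consider the following properties of a decomposition.

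- **(i)** For each $t_0\in(0,1)$, $q^n$ converges to the transition density of $X$ uniformly on $[t_0,1]\times\mathbb R^d\times\mathbb R^d$.
- **(ii-a)** $q^n_t(x,y)\le Ct^{-d/2}\exp\big(-c\min\{|y-x|^2/t,\ n^{1/(\kappa+1)}|y-x|\}\big)$.
- **(ii-b)** For every $m>1$, $q^n_t(x,y)\le C_m\,t^{-d/2}(1+|y-x|^2/t)^{-m}$.
- **(iii)** $R^n_{x,t}(\mathbb R^d)\le C(n^{-\epsilon(\kappa)}+e^{-cnt})$.
- **(ii′)** $q^n_t(x,y)\le Ct^{-d/2}\exp(-c|y-x|^2/t)$.
- **(iii′)** $R^n_{x,t}(\mathbb R^d)\le Ce^{-cnt}$.

Kulik [1, Theorem 1.1] assumes $a,b\in C_b^{(d+2)^2}$. He asserts (i), (ii-a), (ii-b), (iii) when $E|\xi|^\kappa<\infty$, and (i), (ii′), (iii′) when $\xi$ is sub-Gaussian. Our (ii-a) is his two-case bound, with his constant $B$ equal to $1$.

**Theorem.** *Assume (H1), (H2) and $E|\xi|^\kappa<\infty$ for some $\kappa\ge4$.*

**(a)** *There is a decomposition satisfying (i), (ii-a) and (iii). It satisfies (ii-b) for $t\ge n^{-2\kappa/((\kappa+1)(\kappa-2))}$, and for all $t$ if all moments of $\xi$ are finite.*

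**(b)** *There is a decomposition satisfying (i), (ii-a) and (ii-b) for all $t$, with $R^n_{x,t}(\mathbb R^d)\le C\big(n^{-\epsilon(\kappa)}+(nt)^{1-\kappa/2}\big)$.*

**(c)** *If $Ee^{\varkappa|\xi|^2}<\infty$ for some $\varkappa>0$, there is a decomposition satisfying (i), (ii′) and (iii′).*

**(d)** *If some moment of $\xi$ is infinite, no decomposition satisfies both (ii-b) and (iii) for all $n$ and $t$.*

By (d), the statement in [1] cannot be proved literally. It fails, for example, for $d=1$, $a=0$, $b=1$ and normalized Student noise with $\kappa+1$ degrees of freedom. By (a) and (c), we prove it for every $a,b,\xi$ for which it is true.

### Previous work

The only proof of the truncated theorem that I know is Kulik's. It builds a derivative and a divergence on the noise space, proves a substitute for Meyer's inequalities, and integrates by parts $d+1$ times. It then needs moment bounds for stochastic derivatives up to order $(d+2)^2$, for inverse Jacobians, and for the inverse Malliavin matrix.

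Under (H2), Bally and Rey [2] and Rey [3] prove regularization and total variation estimates for more general schemes, also by a discrete Malliavin calculus. The parametrix method of Konakov and Mammen [4], developed further in [5, 6], gives local limit theorems with rates. It requires the noise to have a smooth density, whereas (H2) allows atoms.

### What is new

The main new ingredient is the energy inequality (6), which replaces all of the Malliavin machinery. We never differentiate an iterate of the scheme, and we never integrate by parts. The weaker smoothness assumption and the correction of (ii-b) are also new, to my knowledge.

The other ingredients are known. Deducing decay from an energy inequality is Nash's method [7], used here in the Fourier splitting form of Schonbek [8]. See [9] for Markov chains, and [10] for derivative estimates in nonlocal equations of convolution type. The splitting of the noise goes back to Doeblin and Nummelin [11], and the weak error bound is Lindeberg's argument. The overall plan is Kulik's: truncate, prove regularity, then use tail bounds and weak convergence.

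Besides basic calculus and martingale inequalities, we use one standard fact, which does not involve ellipticity. It follows by differentiating the SDE in its initial point [12, §2.8].

**(F)** If $a,b,f\in C_b^3$, then $P_tf(x):=\int f\,dP_{x,t}$ satisfies $\|P_tf\|_{C^3_b}\le C\|f\|_{C_b^3}$ for $t\le1$.

## 2. The decomposition

Fix $n,t,x$, and put
$$
h=n^{-1/2},\qquad k=\lceil nt\rceil,\qquad g_z=h^2a+h\,bz,\qquad F_z=\mathrm{id}+g_z\quad(z\in\mathbb R^d).
$$
Then $h^2\le1/k$, and $t\le kh^2\le2t$ when $k\ge2$. With $\sigma=nt-k+1\in(0,1]$,
$$
X_n(t)=(\mathrm{id}+\sigma g_{\xi_k})\circ F_{\xi_{k-1}}\circ\dots\circ F_{\xi_1}(x).\tag{1}
$$

By (H2), the law of $\xi$ dominates $\alpha\varphi(z)\,dz$ for some $\alpha\in(0,1)$ and some probability density $\varphi\in C_c^\infty$. Fix a ball $B=B(z_0,2r)$ with $\inf_B\varphi>0$, and fix $K\ge1$ with $\operatorname{supp}\varphi\subset\{|z|\le K\}$.

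Write $Jg=(\partial^\gamma g)_{1\le|\gamma|\le s+1}$, measured in the Euclidean norm. If $L\ge1$ and $|z|\le L$, then $|Jg_z|\le ChL$. Fix $\delta>0$ so that this bound is at most $1/2$ when $hL\le\delta$.

Call a level $L$ *admissible* if, with $\eta=P(|\xi|>L)$,
$$
k\ge4,\qquad K\le L\le\delta\sqrt n,\qquad k\eta\le1 .
$$
In Sections 2–4, $L$ is admissible.

Let $\zeta$ have the law of $\xi$ conditioned on $|\xi|\le L$. This law still dominates $\alpha\varphi\,dz$, and $E|\zeta|^2\le2d$. Since $E\xi=0$, the Cauchy–Schwarz inequality gives
$$
|E\zeta|\le2\big|E\xi1_{\{|\xi|>L\}}\big|\le2\sqrt{d\eta}\le Ck^{-1/2}.
$$
Hence, if $G$ is the value of $g_\zeta$ or of $Jg_\zeta$ at any fixed point,
$$
|G|\le ChL,\qquad |EG|\le Chk^{-1/2},\qquad E|G|^2\le Ch^2.\tag{2}
$$

Generate independent copies $\zeta_1,\zeta_2,\dots$ of $\zeta$ as follows. For each $j$, toss a coin with probability $\alpha$ of heads. On heads, sample $\zeta_j$ from $\varphi$. On tails, sample it from the normalized remainder of the law. Let $\tau$ be the time of the first head, and let $Y$ be given by (1) with $\zeta_j$ in place of $\xi_j$. Define
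$$
Q=(1-\eta)^k\,P(Y\in\cdot\,,\ \tau\le k/2),\qquad R=P^n_{x,t}-Q .
$$
Since $(1-\eta)^kP(Y\in\cdot)=P(X_n(t)\in\cdot\,,\ \max_{j\le k}|\xi_j|\le L)$, we have $R\ge0$ and
$$
R(\mathbb R^d)\le k\eta+(1-\alpha)^{\lfloor k/2\rfloor}.\tag{3}
$$

## 3. Smoothing

**Proposition.** *$Q$ has a density $q$ with Lipschitz constant at most $Ct^{-(d+1)/2}$.*

Write $Du=(\partial^\gamma u)_{|\gamma|\le s}$, and let $\|u\|=\|Du\|_{L^2}$ be the norm of the Hilbert space $H^s$. Put $N=s+d/2$. In this proof, $u$ denotes a compactly supported probability density of class $C^s$.

**Step 1: change of variables.** Let $F=\mathrm{id}+g$ with $g\in C_b^{s+1}$ and $|Jg|\le1/2$. Then $F$ is a diffeomorphism of $\mathbb R^d$, and $c\le\det\nabla F\le C$. The image density $F_*u$ satisfies $(F_*u)\circ F=u/\det\nabla F$. Applying the rule $(\nabla f)\circ F=((\nabla F)^*)^{-1}\nabla(f\circ F)$ up to $s$ times gives
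$$
(DF_*u)\circ F=M(Jg)\,Du.\tag{4}
$$
Here $M$ is a matrix whose entries are fixed polynomials in $Jg$ and $1/\det(I+\nabla g)$. Thus $M$ is smooth on $\{|J|\le1/2\}$, and $M(0)=I$. Changing variables, we get
$$
\|F_*u\|^2=\int\langle A(Jg)Du,Du\rangle\,dy,\qquad A=\det(I+\nabla g)\,M^*M,\tag{5}
$$
where $A$ is also smooth and $A(0)=I$. In particular, $\|F_*u\|\le C\|u\|$.

**Step 2: the energy inequality.** Put $u_z=(F_z)_*u$. One step of the truncated chain sends $u$ to $v=Tu:=Eu_\zeta$. This is again a compactly supported $C^s$ density, because $\zeta$ is bounded. We claim that
$$
\boxed{\ \|v\|^2+c\,\|v(\cdot+h\ell)-v\|^2\le\Big(1+\frac Ck\Big)\|u\|^2\quad\text{whenever }|\ell|\le r\sqrt\beta.\ }\tag{6}
$$

By Taylor's formula, $A(J)=I+A'(0)J+O(|J|^2)$. So (2) gives $|EA(Jg_\zeta)-I|\le C/k$ at every point. Let $V=E\|u_\zeta-v\|^2$. The variance identity and (5) give
$$
\|v\|^2+V=E\|u_\zeta\|^2\le(1+C/k)\|u\|^2.\tag{7}
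$$

It remains to show that $V$ controls small translations of $v$. Put $w=Dv$. By (4),
$$
w\circ F_z-Du=(Dv-Du_z)\circ F_z+(M(Jg_z)-I)\,Du .
$$
For $z\in B$ we have $|M(Jg_z)-I|\le Ch$. Also, the law of $\zeta$ dominates $c\,1_B\,dz$. Therefore
$$
\int_B\int|w(F_z(y))-Du(y)|^2\,dy\,dz\le CV+Ch^2\|u\|^2.\tag{8}
$$

By ellipticity, a translation can be produced by changing the noise:
$$
F_z(y)+h\ell=F_{z+b(y)^{-1}\ell}(y),\qquad |b(y)^{-1}\ell|\le r .
$$
So for each fixed $y$, adding and subtracting $Du(y)$ gives
$$
\int_{B(z_0,r)}|w(F_z(y)+h\ell)-w(F_z(y))|^2\,dz\le4\int_B|w(F_z(y))-Du(y)|^2\,dz .
$$
Integrate in $y$, substitute $y'=F_z(y)$ on the left, and use (8) on the right. The result is
$$
\|v(\cdot+h\ell)-v\|^2\le CV+Ch^2\|u\|^2 .
$$
Together with (7) and $h^2\le1/k$, this proves (6).

**Step 3: decay.** We show that
$$
\|u\|\le Ch^{-N}\quad\Longrightarrow\quad\|T^ju\|\le C'(jh^2)^{-N/2}\quad\text{for }1\le j\le k.\tag{9}
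$$

By Plancherel's theorem, $\|v\|^2=\int\omega|\hat v|^2\,d\theta$ with $\omega(\theta)\asymp(1+|\theta|)^{2s}$. Here $|\hat v|\le1$, since $v$ is a probability density. The average of $|e^{ih\theta\cdot\ell}-1|^2$ over the ball $|\ell|\le r\sqrt\beta$ is at least $c\min\{h^2|\theta|^2,1\}$. So for any $\lambda\in[h,1]$, the average of $\|v(\cdot+h\ell)-v\|^2$ is at least
$$
c\lambda^2\int_{|\theta|\ge\lambda/h}\omega|\hat v|^2\,d\theta\ \ge\ c\lambda^2\big(\|v\|^2-C(\lambda/h)^{2N}\big).
$$
Thus (6) gives, for every density $u$ in our class,
$$
(1+c_0\lambda^2)\|Tu\|^2\le(1+C/k)\|u\|^2+C\lambda^2(\lambda/h)^{2N}.
$$

Put $f_j=(jh^2)^N\|T^ju\|^2$, and let $j_0\ge2$ be an integer. For $j_0\le j\le k$, apply the last inequality to $T^{j-1}u$ with $\lambda^2=j_0/j\in[h^2,1]$. Since $(1+C/k)(j/(j-1))^N\le1+C_1/j$, we obtain
$$
\Big(1+\frac{c_0j_0}{j}\Big)f_j\le\Big(1+\frac{C_1}{j}\Big)f_{j-1}+\frac{C_1j_0^{N+1}}{j},
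$$
where $c_0$ and $C_1$ do not depend on $j_0$. Fix $j_0$ with $c_0j_0\ge C_1+1$. Then
$$
f_j\le\max\{f_{j-1},\,C_1j_0^{N+1}\}\qquad(j_0\le j\le k).
$$
For $j\le\min\{j_0,k\}$, inequality (6) gives directly $f_j\le j_0^Nh^{2N}(1+C/k)^k\|u\|^2\le C$. This proves (9).

**Step 4: conclusion.** Condition on $\tau=j\le k/2$, on $\zeta_1,\dots,\zeta_{j-1}$, and on $\zeta_k$. The position after step $j$ is $x'+h^2a(x')+hb(x')\zeta_j$, where $x'$ is fixed and $\zeta_j$ has density $\varphi$. By scaling, this position has a density $u\in C_c^\infty$ with $\|u\|\le Ch^{-N}$.

The variables $\zeta_{j+1},\dots,\zeta_{k-1}$ are still independent copies of $\zeta$. So $Y$ has conditional density
$$
v=(\mathrm{id}+\sigma g_{\zeta_k})_*\,T^{k-1-j}u .
$$
Put $\Lambda=t^{-1/2}$. Since $k-1-j\ge k/4$, Step 1 and (9) give $\|v\|\le C\Lambda^N$. Now use $|\hat v|\le1$ for $|\theta|\le\Lambda$, and the Cauchy–Schwarz inequality for $|\theta|>\Lambda$. As $s>d/2+1$,
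$$
\|\nabla v\|_\infty\le\int|\theta|\,|\hat v|\,d\theta\le C\Lambda^{d+1}+C\|v\|\,\Lambda^{1+d/2-s}\le C\Lambda^{d+1}.
$$
The measure $Q$ is a mixture of these densities with total weight at most $1$. This proves the Proposition. ∎

## 4. Tail bounds and weak error

**From tails to pointwise bounds.** For $0<\varepsilon\le1$, compare $q(y)$ with the average of $q$ over $B(y,\varepsilon\sqrt t)$. By the Proposition,
$$
q(y)\le Ct^{-d/2}\big(\varepsilon+\varepsilon^{-d}Q(B(y,\sqrt t))\big).
$$
Optimizing in $\varepsilon$ gives $q(y)\le Ct^{-d/2}Q(B(y,\sqrt t))^{1/(d+1)}$. Hence $q\le Ct^{-d/2}$ everywhere, and
$$
q(y)\le Ct^{-d/2}\,Q\big(\{y':|y'-x|\ge\tfrac12|y-x|\}\big)^{1/(d+1)}\quad\text{if }|y-x|\ge2\sqrt t.\tag{10}
$$
For $|y-x|<2\sqrt t$, every density bound we need already follows from $q\le Ct^{-d/2}$.

**Tails.** Let $|\theta|\le1/(hL)$. By (2), $\theta\cdot g_\zeta(y)$ is bounded by a constant, and Taylor's formula gives
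$$
Ee^{\theta\cdot g_\zeta(y)}\le1+C|\theta|hk^{-1/2}+C|\theta|^2h^2\le\exp(C/k+C|\theta|^2h^2).
$$
Conditioning successively on the $k$ steps, with $\sigma\theta$ in the last one, yields
$$
Ee^{\theta\cdot(Y-x)}\le Ce^{Ct|\theta|^2}.\tag{11}
$$
For $\rho>0$, apply Markov's inequality with $\theta$ along each coordinate half-axis and $|\theta|=\min\{c\rho/t,\,1/(hL)\}$, where $c$ is small. This gives
$$
P(|Y-x|\ge\rho)\le C\exp\big(-c\min\{\rho^2/t,\ \rho/(hL)\}\big).
$$
Since $Q\le P(Y\in\cdot)$, we conclude from (10) that
$$
q(y)\le Ct^{-d/2}\exp\Big(-c\min\Big\{\frac{|y-x|^2}{t},\ \frac{\sqrt n}{L}\,|y-x|\Big\}\Big).\tag{12}
$$

**Weak error.** Let $Sf(y)=Ef(F_\xi(y))$, and let $\mathcal L$ be the generator of $X$. For $f\in C_b^3$, both $Sf$ and $P_{h^2}f$ equal
$$
f+h^2\mathcal Lf+O\big(h^3\|f\|_{C^3_b}\big)
$$
in the supremum norm. For $S$, this is Taylor's formula with $E|\xi|^3<\infty$. For $P_{h^2}$, it is Itô's formula, since $\mathcal Lf$ is Lipschitz and $E|X(t')-X(0)|\le Ch$ for $t'\le h^2$.

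Now use (F) and the identity
$$
S^k-P_{kh^2}=\sum_{j=0}^{k-1}S^{k-1-j}(S-P_{h^2})P_{jh^2}.
$$
The sum has at most $h^{-2}$ terms. Moving from time $kh^2$ to time $t$ changes either process by $O(h)$ in $L^1$. Therefore
$$
\Big|\int f\,dP^n_{x,t}-\int f\,dP_{x,t}\Big|\le Ch\,\|f\|_{C^3_b}.
$$

Let $\varphi_\varepsilon=\varepsilon^{-d}\varphi(\cdot/\varepsilon)$ for $0<\varepsilon\le1$. Compare in turn $q$, $q*\varphi_\varepsilon$, $P^n_{x,t}*\varphi_\varepsilon$ and $P_{x,t}*\varphi_\varepsilon$. The Proposition and the last bound give
$$
\|q-P_{x,t}*\varphi_\varepsilon\|_\infty\le C\big(\varepsilon\,t^{-(d+1)/2}+\varepsilon^{-d}R(\mathbb R^d)+\varepsilon^{-d-3}h\big).\tag{13}
$$

## 5. Proof of the Theorem

**Choice of level.** Choose $L$ as in the table. The last column follows from Markov's inequality.

| Part | Level $L$ | Bound on $k\eta$ |
|---|---|---|
| (a) | $L_1=(k\,n^{\epsilon(\kappa)})^{1/\kappa}$ | $Cn^{-\epsilon(\kappa)}$ |
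| (b) | $\min\{L_1,\sqrt k\}$ | $C(n^{-\epsilon(\kappa)}+k^{1-\kappa/2})$ |
| (c) | $\delta\sqrt n$ | $Ce^{-cn}$ |

Since $k\le n$ and $\epsilon(\kappa)>0$,
$$
k^{1/\kappa}\le L_1\le n^{(1+\epsilon(\kappa))/\kappa}=n^{1/2-1/(\kappa+1)}.\tag{14}
$$
So in each case $L$ is admissible once $k\ge k_0$, for a constant $k_0$. For $k\ge k_0$, use the decomposition of Section 2. For $k<k_0$, take $Q=0$.

**Remainders.** The three claimed bounds on $R^n$ follow from (3) and the table. For $k<k_0$, they hold after enlarging $C$.

**Property (i).** In all three cases, $R^n_{x,t}(\mathbb R^d)\to0$ uniformly in $x$ and $t\ge t_0$. Let $n\to\infty$ and then $\varepsilon\to0$ in (13). This shows that $(q^n)$ is uniformly Cauchy on $[t_0,1]\times\mathbb R^d\times\mathbb R^d$, and that its limit is the uniform limit of $P_{x,t}*\varphi_\varepsilon$. That limit is the continuous density of $P_{x,t}$.

**Density bounds in (a) and (b).** Property (ii-a) follows from (12) and (14).

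If $L\le\sqrt k$, then $\sqrt n/L\ge(2t)^{-1/2}$, so (12) also implies (ii-b). This always applies in (b). In (a), it applies when $k^{\kappa/2-1}\ge n^{\epsilon(\kappa)}$, which holds for $t\ge n^{-2\kappa/((\kappa+1)(\kappa-2))}$.

Suppose that all moments of $\xi$ are finite. Then $X_n(t)-x$ is a drift of size $O(t)$ plus a martingale with $k$ increments, each $O(h)$ in every $L^m$. Burkholder's inequality gives $E|X_n(t)-x|^m\le C_mt^{m/2}$ for all $m\ge2$ and $k\ge2$. Since $Q\le P^n_{x,t}$, Markov's inequality and (10) give (ii-b) for all $t$.

**Density bound in (c).** Here $Ee^{\theta\cdot\xi}\le e^{C|\theta|^2}$ for all $\theta$. For $|\theta|\le1$, this follows from Taylor's formula and $E\xi=0$. For $|\theta|>1$, use $\theta\cdot\xi\le\varkappa|\xi|^2+|\theta|^2/(4\varkappa)$.

Successive conditioning now gives (11) for $X_n(t)$ in place of $Y$, with no restriction on $\theta$. Hence $P(|X_n(t)-x|\ge\rho)\le Ce^{-c\rho^2/t}$. Since $Q\le P^n_{x,t}$, inequality (10) gives (ii′). This completes (a), (b) and (c).

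**Proof of (d).** Suppose a decomposition satisfies (ii-b) and (iii). Fix an integer $k\ge1$, and take $n\ge k$ and $t=k/n$. Write
$$
X_n(t)-x=Z+h\,b\big(X_n(\tfrac{k-1}n)\big)\xi_k .
$$
Here $Z$ is independent of $\xi_k$, and $E|Z|^2\le Ct$. Choose $C_2$, independent of $k$ and $n$, with $P(|Z|\le C_2\sqrt t)\ge1/2$. Put $C_3=(1+C_2)/\sqrt\beta$.

Since $hk=\sqrt{kt}$, the events $|Z|\le C_2\sqrt t$ and $|\xi_k|>C_3k$ together force $|X_n(t)-x|>\sqrt{kt}$. Integrating (ii-b) and adding (iii), we get, for every $m>d$,
$$
\tfrac12P(|\xi|>C_3k)\le P\big(|X_n(t)-x|>\sqrt{kt}\big)\le C_mk^{d/2-m}+C\big(n^{-\epsilon(\kappa)}+e^{-ck}\big).
$$
Let $n\to\infty$ with $k$ fixed. It follows that $P(|\xi|>C_3k)$ decays faster than every power of $k$. So all moments of $\xi$ are finite. ∎

**Remark.** The error in [1] is in Lemma 4.5, whose proof is omitted there. At $t=1/n$, that lemma bounds every moment of the truncated noise uniformly in $n$, although the truncation level tends to infinity.
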